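# Cooperative Subdiffusion in Unentangled Polymer Fluids without Closure Approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive upper and lower bounds on the center-of-mass mean-square displacement from the full Langevin equation of a fluid of Gaussian chains of $N$ beads. A Gaussian intermolecular potential of correlation-hole strength lowers the Rouse displacement by at most a fraction of order $N^{-1/2}$. Momentum conservation instead produces a true subdiffusive regime. For ideal chain statistics we prove that, beyond the monomer time, the displacement is of order $(t/N)^{1/2}+t/N$, uniformly in $t$ and $N$, at any fixed density and viscosity. For long chains at high density the two bounds merge and determine the whole curve.

---

The Rouse model is the usual starting point for the dynamics of unentangled polymer fluids [1]. It replaces the neighbors of a chain by a structureless bath, and predicts a center-of-mass (c.o.m.) mean-square displacement $\Delta R^2(t)=6k_BTt/(N\zeta)$, with $\zeta$ the bead friction.

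Simulations and neutron scattering find instead that the c.o.m. is subdiffusive before the longest chain relaxation time [2]. Guenza attributed this to a Gaussian potential of mean force between chain centers [3]. She closed the many-chain equation by preaveraging the interchain distance and multiplying the pair force by the number of neighbors. Later work found that density fluctuations give a weak $-N^{-1}t^{-5/4}$ tail in the velocity autocorrelation [4]. Farago, Meyer, Baschnagel and Semenov identified a stronger mechanism, viscoelastic hydrodynamic interaction, which gives $\Delta R^2\propto(t/N)^{1/2}$ [5]. Jiang has applied it to tracer diffusion [6].

The viscoelastic theory decouples the tagged chain from the flow, with no estimate of the error. It also takes Rouse relaxation of the surrounding chains as an input, and so assumes that their hydrodynamic interactions are screened. Screening itself rests on effective-medium and scaling arguments [7], and has been stated not to occur for phantom chains [8].

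Here we treat the many-chain equation without any of these assumptions. We limit what the mean-force potential can do, and we prove both the $t^{1/2}$ regime and the Rouse law $D\propto1/N$ for phantom chains with full hydrodynamic coupling. We know of no earlier proof of either. Variational bounds for a single chain are classical [9]; the new ingredient is a nested many-chain trial function.

Each chain has beads $\mathbf r_a$, bonds $\mathbf b_a=\mathbf r_{a+1}-\mathbf r_a$ and center $\mathbf R$. We set $k_BT=\zeta=1$ and take the segment length $l=\sqrt3$, so each bond component has unit variance. The bead density is $\rho$ and the chain density is $c=\rho/N$. The energy is $H=\frac12\sum\mathbf b^2+\Phi$, with $\Phi=\sum_{i<j}w(\mathbf R_i-\mathbf R_j)$ and

$$1-e^{-w(R)}=f(R)=\epsilon\,e^{-3R^2/2N},\qquad c\!\int\! f\le1,\qquad 0\le\epsilon\le\tfrac14 .\tag{1}$$

To first order in $\epsilon$ this is the potential of Ref. [3]. Its leading amplitude, $\epsilon=(3/2\pi)^{3/2}/(\rho\sqrt N)$, corresponds to $c\int f=1$. Ideal statistics corresponds to $\epsilon=0$.

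The beads $\alpha$ of all chains obey

$$\dot{\mathbf r}_\alpha=-\sum_{\alpha'}\big[\delta_{\alpha\alpha'}+\mathsf T(\mathbf r_\alpha-\mathbf r_{\alpha'})\big]\nabla_{\alpha'}H+\text{noise},\qquad \mathsf T(\mathbf r)=\int_{k\le1}\frac{e^{i\mathbf k\cdot\mathbf r}\,\mathsf P_k}{\eta k^2}.\tag{2}$$

The noise covariance is twice the mobility, $\mathsf P_k$ projects normally to $\mathbf k$, and $\eta$ is the viscosity at the bead scale. For $\eta=\infty$ the beads rub against a fixed background, as in Ref. [3].

We work in grand-canonical equilibrium in a periodic box of volume $V$, with $f$ periodized and one tagged chain labeled 0. We write $\int_k=V^{-1}\sum_{\mathbf k\ne0}$. The limit $V\to\infty$ is taken first, and the bounds hold for all limit points. The constant $C$, and those implied by $\lesssim$ and $\asymp$, depend only on fixed positive lower bounds for $\rho$ and $\eta$.

Define $D(s)=(s^2/6)\int_0^\infty e^{-st}\Delta R^2(t)\,dt$. We compare it with

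$$D_*(s)=\frac1N+\frac{K}{\eta+\eta_R(s)},\qquad \eta_R(s)=c\sum_{p=1}^{N-1}\frac1{s+2\lambda_p},\qquad K=\frac23\int_{k\le1}\frac{S_k}{k^2}.\tag{3}$$

Here $\lambda_p=4\sin^2(\pi p/2N)$ are the nonzero eigenvalues of the Rouse matrix $A$, and $S_k=N^{-2}\sum_{a,b}e^{-k^2|a-b|/2}$. One has $S_k\lesssim(1+Nk^2)^{-1}$ for $k\le2$, and $K\asymp N^{-1/2}$. Also $\eta_R\asymp\rho/s$ for $s\ge1$, and $\eta_R\asymp\rho/\sqrt s$ for $N^{-2}\le s\le1$. The form of Eq. (3), Kirkwood's formula with a Rouse viscosity, is the overdamped, long-wavelength version of the approximation in Refs. [5,6].

We prove three results, valid for all $t,s>0$. For $\eta=\infty$,

$$(1-2\epsilon)\,\frac{6t}N\le\Delta R^2(t)\le\frac{6t}N .\tag{4}$$

For finite $\eta$, with or without the potential,

$$D(s)\ge\big(1-CN^{-1/12}\big)D_*(s).\tag{5}$$

For finite $\eta$ and $\epsilon=0$,

$$D(s)\le\big[1+C(\rho^{-1/4}+N^{-1/4})\big]D_*(s).\tag{6}$$

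All three follow from the variational principle for reversible diffusions [10]. Let $X=\mathbf e\cdot\mathbf R_0$, with $\mathbf e$ a coordinate axis, and let $L$ be the generator of Eq. (2). Reversibility gives

$$\langle\Delta X^2\rangle=2t\,\mathcal E(X)-2\int_0^t(t-t')\langle LX\,e^{t'L}LX\rangle\,dt',$$

where

$$\mathcal E(F)=\Big\langle\sum_\alpha|\nabla_\alpha F|^2\Big\rangle+\int_{k\le1}\frac{\langle|\mathsf P_k\sum_\alpha e^{-i\mathbf k\cdot\mathbf r_\alpha}\nabla_\alpha F|^2\rangle}{\eta k^2}.$$

Taking the Laplace transform,

$$D(s)=\mathcal E(X)-\langle LX\,(s-L)^{-1}LX\rangle=\min_\psi\big\{\mathcal E(X+\psi)+s\langle\psi^2\rangle\big\},\tag{7}$$

with $\psi$ any periodic function of the configuration. We write $F=X+\psi$.

By the spectral theorem, $\Delta R^2$ is a positive superposition of $t$ and of functions $1-e^{-t/t'}$. It is therefore concave. Since $1\le(1+x)(1-e^{-x})/x\le1.3$,

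$$tD(1/t)\le\Delta R^2(t)/6\le1.3\,tD(1/t).\tag{8}$$

We begin with the potential. Let $z$ be the activity, $\varphi(\mathbf y)=\sum_{j\ge1}w(\mathbf y-\mathbf R_j)$, and $\langle\cdot\rangle_0$ the average without the tagged chain. The tagged ensemble has relative weight $(z/c)e^{-\varphi(\mathbf R_0)}$, where $c=z\langle e^{-\varphi}\rangle_0$. Jensen's inequality and $w\le4f/3$ give $z\le e^{4/3}c$. Hence

$$\theta\equiv z\int\frac{f^2}{1-f}\le e^{4/3}\cdot\tfrac43\cdot2^{-3/2}\epsilon\le2\epsilon .$$

We use the following theorem [11]. For a repulsive gas with positive-definite $f$, at any activity, possibly position dependent,

$$\mathrm{Var}\,G\le\int d\mathbf y\,\big\langle z(\mathbf y)e^{-\varphi(\mathbf y)}\,|G^{+\mathbf y}-G|^2\big\rangle ,\tag{9}$$

where $G^{+\mathbf y}$ is the value of $G$ after a particle is added at $\mathbf y$.

Take first $G=e^{-\varphi(\mathbf R_0)}$ in the untagged fluid. Equation (9) gives $\langle G\rangle_0^2\ge(1-\theta)\langle G^2\rangle_0$. By the Schwarz inequality, the density of centers at any distance from the tagged chain is then at most $c\langle G^2\rangle_0/\langle G\rangle_0^2\le c/(1-\theta)$.

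Next take $G=e^{\varphi(\mathbf R_0)}$ in the tagged ensemble, where $z(\mathbf y)=z[1-f(\mathbf y-\mathbf R_0)]$. Again $\langle G\rangle^2\ge(1-\theta)\langle G^2\rangle$. Let $\partial_0=\sum_a\mathbf e\cdot\nabla_{0a}$. Since $G$ cancels the dependence of the Boltzmann weight on $\mathbf R_0$, we have $\langle G\,\partial_0F\rangle=\langle G\rangle$ for every $\psi$. The part of $\mathcal E(F)$ due to translation of the tagged chain therefore satisfies

$$\mathcal E_{\rm cm}\equiv N^{-1}\langle(\partial_0F)^2\rangle\ge(1-\theta)/N .\tag{10}$$

Equations (7), (8) and (10) give the left side of Eq. (4). The right side is $\langle\Delta X^2\rangle\le2t\mathcal E(X)$.

To prove Eq. (5) we test $F$ against the flow that the tagged chain would create if it were pulled. Write $\mathcal E\ge\mathcal E_{\rm cm}+\mathcal E_{\rm int}+\mathcal E_{\rm hyd}$. Here $\mathcal E_{\rm int}$ is the internal-mode part of the first term of $\mathcal E$, and $\mathcal E_{\rm hyd}$ is the second term.

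We may assume that $N$ is large. For $s<N^{-4/3}$ the second term of $D_*$ is $\lesssim N^{-7/6}$, and Eq. (10) suffices. Otherwise put $\Lambda=N^{1/12}$, so that $c/s\lesssim\eta_R/\Lambda^4$, and define

$$\mathbf U(\mathbf r)=\int_k'\frac{\mathsf P_k\mathbf e}{k^2}\,\frac1N\sum_ae^{i\mathbf k\cdot(\mathbf r-\mathbf r_{0a})}.\tag{11}$$

The prime restricts the integral to $\Lambda^{-1}\le k\sqrt N\le\Lambda$. Then

$$K'\equiv\Big\langle\int|\nabla\mathbf U|^2\Big\rangle=\Big\langle N^{-1}\sum_a\mathbf e\cdot\mathbf U(\mathbf r_{0a})\Big\rangle\ge(1-C/\Lambda)K .$$

The velocities $\mathbf U(\mathbf r_\alpha)$ are divergence free in configuration space, including their dependence on the tagged chain. Integration by parts gives

$$K'=\Big\langle\sum_\alpha\mathbf U(\mathbf r_\alpha)\cdot\nabla_\alpha F\Big\rangle-\langle\psi\Sigma\rangle,\qquad\Sigma=\sum_\alpha\mathbf U(\mathbf r_\alpha)\cdot\nabla_\alpha H .$$

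Define $\|\Sigma\|^2=\sup_\psi|\langle\psi\Sigma\rangle|^2/(s\langle\psi^2\rangle+\mathcal E_{\rm int})$. The Schwarz inequality yields

$$K'^2\le\big(\eta K'+\|\Sigma\|^2\big)\big(\mathcal E_{\rm hyd}+\mathcal E_{\rm int}+s\langle\psi^2\rangle\big).\tag{12}$$

The quantity $\|\Sigma\|^2$ is the Laplace transform of the autocorrelation of $\Sigma$ under free Rouse motion at fixed centers. It is at most $\langle\Sigma^2\rangle/s$.

The springs enter $\Sigma$ through the transverse force density $\tau_k=\sum_a(e^{i\mathbf k\cdot\mathbf r_{a+1}}-e^{i\mathbf k\cdot\mathbf r_a})b_a^\perp$, whose relaxation was studied in Ref. [12]. The bond correlation matrix $B_{ab}(t)$ is a Dirichlet heat kernel. It has eigenvalues $e^{-\lambda_pt}$, nonnegative entries, and row sums at most 1.

Write each difference of phases as $ikb_a^\parallel\int_0^1e^{i\mathbf k\cdot(\mathbf r_a+x\mathbf b_a)}dx$, and use the Gaussian identity

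$$\langle YY'e^{i\Theta}\rangle=\big(\langle YY'\rangle-\langle Y\Theta\rangle\langle Y'\Theta\rangle\big)e^{-\langle\Theta^2\rangle/2}.$$

Here $Y=b_a^\parallel(t)$, $Y'=b_b^\parallel(0)$, and $\Theta$ is the phase difference. A position measured from the center, or from any bead, is a combination of bonds with coefficients in $[-1,1]$. Thus $|\langle Y\Theta\rangle|,|\langle Y'\Theta\rangle|\le2k$, and $\langle\tau_k(t)\tau_k^*(0)\rangle\le k^2\sum B_{ab}^2+4k^4N$. With either origin,

$$c\|\tau_k\|^2\le k^2\big(\eta_R+4\rho k^2/s\big)\le(1+C/\Lambda^2)\,k^2\eta_R .\tag{13}$$

We now bound the three parts of $\Sigma$.

(i) For the springs of the untagged chains we freeze the tagged chain, which can only increase the norm. At fixed centers the chains contribute independently and with zero mean, since $\tau_k$ is odd in $b^\perp$. The density bound, Parseval's identity and Eq. (13) give a squared norm at most $(1-\theta)^{-1}(1+C/\Lambda^2)\eta_RK'$.

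(ii) For the springs of the tagged chain we apply the triangle inequality in Eq. (11). The squared norm is $\lesssim(\eta_R/c)(\int_k'k^{-1})^2\lesssim\eta_RK'/\Lambda^2$.

(iii) The potential contributes $\mathcal A\Phi+\bar{\mathbf U}_0\cdot\nabla_{\mathbf R_0}\Phi$, where $\bar{\mathbf U}_j$ is the mean of $\mathbf U$ over chain $j$ and $\mathcal A=\sum_{j\ge1}\bar{\mathbf U}_j\cdot\nabla_{\mathbf R_j}$. Because $w\ge0$, the one- and two-center densities are at most $z$ and $z^2$. Moreover $z\int|\nabla^nw|+\sup|\nabla^nw|\lesssim N^{-n/2}$ for $n=1,2$. Integration by parts therefore gives

$$\langle(\mathcal A\Phi)^2\rangle=\langle\mathcal A^2\Phi\rangle\lesssim c\Big\langle\int\big(|\mathbf U|^2/N+|\nabla\mathbf U|^2\big)\Big\rangle\lesssim\Lambda^2cK' .$$

The tagged term obeys the same bound, since $|\bar{\mathbf U}_0|\lesssim\Lambda/\sqrt N$ and $\langle|\nabla_{\mathbf R_0}\Phi|^2\rangle=\langle\nabla_{\mathbf R_0}^2\Phi\rangle\lesssim1/N$. After division by $s$, the squared norm is $\lesssim\eta_RK'/\Lambda^2$.

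Altogether $\|\Sigma\|^2\le(1+C/\Lambda)\eta_RK'$. Equations (7), (10) and (12) now prove Eq. (5).

The upper bound requires a trial function that is nearly insensitive to flow. We measure the tagged chain in a moving frame, $F=N^{-1}\sum_a\mathbf e\cdot[\mathbf r_{0a}-\mathbf W(\mathbf r_{0a})]$, where $\mathbf W$ is a homogeneous, zero-mean displacement field inferred from the other chains. Set $\epsilon=0$.

Introduce independent standard Gaussian vectors $\boldsymbol\xi_\alpha$ and a Gaussian field $\mathbf u$ of covariance $\mathsf T$. With $\mathcal D=\sum_\alpha[\boldsymbol\xi_\alpha+\mathbf u(\mathbf r_\alpha)]\cdot\nabla_\alpha$, we have $\mathcal E(F)=\langle(\mathcal DF)^2\rangle$. The flow velocity left over in the moving frame is $\mathbf v=\mathbf u-\mathcal D\mathbf W-\mathbf u\cdot\nabla\mathbf W$.

We denote spectra by $\hat W(k)=V^{-1}\langle|\mathbf W_k|^2\rangle$, with $\mathbf W_k=\int e^{-i\mathbf k\cdot\mathbf r}\mathbf W$. Averaging Eq. (7) over the three axes gives

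$$D(s)\le\frac{1+\langle|\nabla\mathbf W|^2\rangle/3}N+\frac13\int_kS_k\,\big[\hat v(k)+s\hat W(k)\big].\tag{14}$$

One single-chain estimate controls all the fluctuations. Fix $n$, put $\mathbf d_a=\mathbf r_{a+n}-\mathbf r_a$, and let $|\omega_a|\le1$. For any function $\gamma$ and $q\lesssim1$,

$$\Big\langle\Big|\sum_a\omega_ae^{i\mathbf q\cdot\mathbf r_a}\gamma(\mathbf d_a)\Big|^2\Big\rangle\lesssim\frac{N\langle|\gamma|^2\rangle}{q^2}.\tag{15}$$

To see this, condition on $\mathbf d_a$ and $\mathbf d_{a+j}$. Each component of $\mathbf r_{a+j}-\mathbf r_a$ then has variance $[2/j+1/(n-j)]^{-1}$ for $0<j<n$, and $j-n$ for $j\ge n$. The corresponding term is at most $\langle|\gamma|^2\rangle\exp[-q^2\min(j,|n-j|)/6]$, and summing over $j$ gives Eq. (15). If $\langle\gamma\rangle=0$, the terms with $j\ge n$ vanish, so $q^{-2}$ may be replaced by $\min(n,q^{-2})$. At $q=0$ it may always be replaced by $N$, and that single mode drops out as $V\to\infty$.

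Now sum $\sum_a\omega_ae^{-i\mathbf k\cdot\mathbf r_a}\Gamma(\mathbf r_a,\mathbf d_a)$ over a Poisson gas of chains with bead density $\rho_1$. Let $\Gamma$ be a homogeneous field independent of that gas, and let $\mu(q)$ be its spectrum averaged over $\mathbf d$. Split the sum into its mean over the gas and a fluctuation. By the Poisson variance formula and Eq. (15), their spectra obey

$$\text{mean}\le\rho_1^2\,\mu(k),\qquad\text{fluctuation}\lesssim\rho_1\int_q\frac{\mu(q)}{|\mathbf q-\mathbf k|^2}.\tag{16}$$

We infer the frame at wavevector $k$ from the strain of subchains of about $m_k$ beads, where

$$g=\min(\sqrt{2/s},N),\qquad g_k=\min(g,k^{-4/3}),\qquad m=m_k=\max(1,g_k).$$

The subchains are weighted by the stochastic matrix $Q=(1+g_k^2A)^{-1}$. The method of images gives $0\le Q_{ab}\lesssim x^{|a-b|}/m$, where $x<1$ solves $g_k^2(1-x)^2=x$. With $Q_n=\max_aQ_{a,a+n}$, and for each fixed $j$,

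$$\sigma_k\equiv\sum_{a<b}Q_{ab}(b-a)=\sum_p\frac1{g_k^{-2}+\lambda_p}\asymp\frac{Ng_k^2}m,\qquad\sum_{n\ge1}Q_n\Big(1+\frac nm\Big)^j\lesssim\frac{\sigma_k}{Nm}.\tag{17}$$

These subchains are themselves stirred by the flow, so they must also be measured in a moving frame. To keep the successive frames independent, give each untagged chain a random color. Colors do not affect the motion, and the color classes are independent Poisson gases.

Suppose that $\mathbf W$ and $\mathbf W'$ are copies of a transverse field built from disjoint colors. Assume they have wavevectors $k\le1$ and satisfy $k^2\hat W\lesssim\nu m_k$ for some $\nu\lesssim1$. Take a new color, with bead density $\rho_1=Nc_1\ge1/\nu$. For one of its chains let $\mathbf d=\mathbf r_b-\mathbf r_a$ and $\Delta\mathbf W=\mathbf W(\mathbf r_b)-\mathbf W(\mathbf r_a)$. For $k\le1$ define

$$\begin{aligned}\mathbf h_k&=-i\sum_{a<b}Q_{ab}\,e^{-i\mathbf k\cdot\mathbf r_a}\,[\mathbf k\cdot(\mathbf d-\Delta\mathbf W)]\;\mathsf P_k(\mathbf d-\Delta\mathbf W'),\\ \mathbf W_k^+&=\beta_k\Big[\frac1{c_1\chi_k}\sum_{\rm new\ chains}\mathbf h_k+\mathbf W_k'\Big].\end{aligned}\tag{18}$$

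Here $0\le\beta_k\le1$ and $\chi_k=k^2\sum_{a<b}Q_{ab}(b-a)e^{-k^2(b-a)/2}$. Note that $k^2m\le1$, and that Jensen's inequality gives $\chi_k\ge k^2\sigma_ke^{-Ck^2m}$.

Two cancellations are exact. Both follow from $\langle-i\mathbf k\cdot\mathbf d\,(e^{i\mathbf k\cdot\mathbf d}-1)\rangle=k^2ne^{-k^2n/2}$, with $n=b-a$, and from the oddness of $\mathsf P_k\mathbf d$.

First, the terms of $\sum\mathbf h_k$ linear in $\mathbf W$ or $\mathbf W'$ have mean $-c_1\chi_k\mathbf W'_k$ over the new color. This cancels the last term of Eq. (18).

Second,

$$\mathcal D(\mathbf d-\Delta\mathbf W)=\Delta\mathbf v+\boldsymbol\xi_b\cdot[1-\nabla\mathbf W(\mathbf r_b)]-\boldsymbol\xi_a\cdot[1-\nabla\mathbf W(\mathbf r_a)].$$

The terms of $\mathcal D\sum\mathbf h_k$ of type $\Delta v\,d$ therefore have mean $c_1\chi_k\mathsf P_k\mathbf v'_k$. This restores the flow, because $\mathsf P_k\mathbf v'_k+\mathcal D\mathbf W'_k=\mathbf u_k-\mathsf P_k(\mathbf u\cdot\nabla\mathbf W')_k$.

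We estimate what remains by Eq. (16), one value of $n$ at a time. The triangle inequality and Eq. (17) allow us to replace $n$ by $m$ and divide the resulting spectrum by $(\rho_1km)^2$. Spectra of independent factors convolve, and that of $\Delta\mathbf W$ is $\lesssim\nu|\mathbf d|^2m_q$. We also use

$$\int_{q\le1}m_q^2\lesssim1,\qquad\int_{q\le1}\frac{m_q}{|\mathbf q-\mathbf k|^2}\lesssim\min(m_k,k^{-1/3}),$$

and define

$$Z=\sup_{\mathbf p}\int_q\frac{\hat v(q)\min(1,mq^2)}{|\mathbf q-\mathbf p|^2}.$$

Up to exchange of primes, and apart from the factor $\beta_k^2$, the terms are

$$\begin{array}{l|l|l}\text{type of }\Gamma&\mu(q)\lesssim&\text{contribution}\lesssim\\\hline d\,d&\text{constant in }\mathbf r&m/(\rho_1k^2)\\ \Delta W\,d\ \text{(fluctuation)}&\nu m^2m_q&\nu m/(\rho_1k^2)\\ \Delta W\,\Delta W'&\nu^2m^2&\nu^2/k^2\\\hline \Delta v\,d\ \text{(fluctuation)}&m\,\hat v(q)\min(1,mq^2)&Z/(\rho_1k^2m)\\ \Delta v\,\Delta W'&\nu mZ&\nu Z/(k^2m)\\ (\mathbf k\cdot\mathbf u)\,d\,d&k^2m^2/q^2&m^{1/2}/\rho_1\\ (\mathbf k\cdot\mathbf u)\,\Delta W\,d,\ \ (\mathbf k\cdot\mathbf u)\,\Delta W\Delta W'&\nu k^2m^2q^{-1/3}&\nu k^{-1/3}\end{array}\tag{19}$$

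The upper block belongs to $\mathbf h_k$ and the lower block to $\mathcal D\mathbf h_k$. The factors $\mathbf k\cdot\mathbf u$ come from differentiating the phase, and all $\mu$ vanish for $q>3$. In the two rows containing $d\,d$, the function $(\mathbf k\cdot\mathbf d)\mathsf P_k\mathbf d$ has zero average. There the mean vanishes and the improved form of Eq. (15) applies.

The only other terms contain the $\boldsymbol\xi$ of the new color, and their spectrum is $c_1\sum_a\langle|\nabla_a\mathbf h_k|^2\rangle$. Let $\mathbf h^0_k$ denote $\mathbf h_k$ at $\mathbf W=\mathbf W'=0$. It contributes $\lesssim1/(\rho_1k^2m)$. The rest contributes $\lesssim\nu/(\rho_1k^2m)$, because $\langle|\nabla\mathbf W|^2\rangle\lesssim\nu$ and $\langle|\Delta\mathbf W|^2\rangle\lesssim\nu|\mathbf d|^2$.

Writing $\mathcal O[y]$ for a field of spectrum $\lesssim y$, we obtain

$$\mathbf W^+_k=\frac{\beta_k}{c_1\chi_k}\sum\mathbf h_k^0+\mathcal O\Big[\frac{\beta_k^2\nu^2m}{k^2}\Big].\tag{20}$$

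In particular $k^2\hat W^+\lesssim\nu m_k$, so the construction can be repeated. It also follows that $\mathbf u\cdot\nabla\mathbf W^+$, like $\mathbf u\cdot\nabla\mathbf W'$, has spectrum $\lesssim\nu k^{-1/3}$. Hence

$$\mathbf v^+_k=(1-\beta_k)\mathbf u_k-\frac{\beta_k}{c_1\chi_k}\sum\boldsymbol\xi_a\cdot\nabla_a\mathbf h_k^0+\mathcal O\Big[\frac{\beta_k^2\nu(\nu+Z)}{k^2m}+\nu k^{-2/3}\Big].\tag{21}$$

For $1<k\le2$ only the last remainder is present, and $\mathbf v_k^+=0$ for $k>2$.

Three steps suffice. In the first two take $\beta_k=1$ and $\rho_1=1/\nu$, so that $\hat v^+\lesssim\nu(1+Z)/(k^2m_k)$. To evaluate $Z$, use $1/m_q\le1/\max(1,g)+q^{4/3}$ and bound the numerator by a radially decreasing function. For such a function the supremum is at $\mathbf p=0$. Starting from $\mathbf W=0$ and $\mathbf v=\mathbf u$, we find

$$\begin{array}{lll}\text{initially:}&\hat v\lesssim k^{-2},&Z\lesssim m^{1/2};\\ \text{after one step:}&\hat v\lesssim\nu k^{-2}m_k^{-1/2},&Z\lesssim\nu m^{1/6};\\ \text{after two steps:}&\hat v\lesssim\nu k^{-2}m_k^{-5/6},&Z\lesssim\nu .\end{array}$$

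The initial factor $m^{1/2}$ is the Zimm enhancement of the mobility of a subchain. Its disappearance is hydrodynamic screening.

Two copies of the two-step frame use six colors. Give them together a fraction $\delta=\frac12\min(1,\rho^{-1/4}+N^{-1/4})$ of the chains, and use all other chains in the third step. Then $\nu=6/(\delta\rho)$ and $\rho_1=(1-\delta)\rho$, and both $\nu$ and $\rho_1\nu^2$ are $\lesssim\delta^2$.

In this step we evaluate the leading terms sharply. Let $x_a$ and $y_a$ be the bead coordinates along $\mathbf k$ and along one transverse direction. Without its phases, that component of $\mathbf h_k^0$ is $-ik\,y^T(1-Q)x$.

The phases only reduce its mean square. By the Gaussian identity above, they multiply the nonnegative correlation of subchains starting at $a$ and $a'$ by $e^{-k^2|a-a'|/2}$. In $\nabla_ah_k^0$, replacing all phases by that of bead $a$ and omitting their derivatives makes a root-mean-square error $\lesssim k^2\sigma_k/N$. Passing to Rouse modes and using $s\le2/g_k^2$,

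$$\begin{aligned}s\langle|h_k^0|^2\rangle+\sum_a\langle|\nabla_ah_k^0|^2\rangle&\le(1+\delta)k^2\sum_p\frac{s+2\lambda_p}{(g_k^{-2}+\lambda_p)^2}+\frac{Ck^4\sigma_k^2}{\delta N}\\&\le2k^2\sigma_k\big(1+\delta+Ck^2m/\delta\big).\end{aligned}\tag{22}$$

Put $\eta_k=c_1\sigma_k/2$ and choose $\beta_k=\eta_k/(\eta+\eta_k)$. Then $(1-\beta_k)^2/\eta+\beta_k^2/\eta_k=1/(\eta+\eta_k)$. The two explicit terms of Eq. (21) are uncorrelated. We add the remainders using $|y+y'|^2\le(1+\delta)|y|^2+(1+1/\delta)|y'|^2$ and $1/m+sm\lesssim\rho_1/\eta_k$. With both polarizations,

$$\hat v^++s\hat W^+\le\frac{2\,(1+C\delta+Ck^2m_k/\delta)}{k^2(\eta+\eta_k)}\,\mathbf 1_{k\le1}+C\delta k^{-2/3}.\tag{23}$$

It remains to insert Eq. (23) in Eq. (14). Its last term, and $\langle|\nabla\mathbf W^+|^2\rangle\lesssim\nu$, contribute $\lesssim\delta/N$. Where $g_k=\sqrt{2/s}$ we have $\eta_k=(1-\delta)\eta_R$, and the leading term gives at most $(1+C\delta)K/(\eta+\eta_R)$. Where $g_k$ equals $k^{-4/3}$ or $N$, it gives $\lesssim1/(\rho N)$.

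The term $k^2m_k/\delta$ gives $\lesssim1/(\delta\rho N)$ for $s\le2$, since then $\eta_k\asymp\rho m_k$. For $s>2$ it gives $\lesssim1/[\delta N(\eta+\eta_R)]$. Every correction is $\lesssim\delta D_*$, which proves Eq. (6).

We can now compare the two proposed mechanisms. By Eq. (4) and concavity, the potential alone cannot push the local exponent $d\ln\Delta R^2/d\ln t$ below $1-2\epsilon$. An exponent of 0.85 held over one decade lowers $\Delta R^2/t$ by 29%. With the amplitude calculated in Ref. [3], this is excluded once $\rho l^3\sqrt N>12$. That work fitted the amplitude, but any fixed multiple of it changes only the constant in Eq. (4), and the effect still vanishes as $N^{-1/2}$.

For finite $\eta$ and $\epsilon=0$, Eqs. (5), (6), (8) and (10) give

$$\Delta R^2(t)\asymp\frac tN+\frac t{\sqrt N\,(\eta+\rho\sqrt t)},\qquad t\ge1 .\tag{24}$$

At fixed $\rho$ and $\eta$ the exponent is therefore $1/2$ for $1\ll t\ll N$. The diffusion coefficient falls from order $N^{-1/2}$ at short times to order $1/N$ at long times. Phantom chains thus obey the Rouse law without excluded volume or entanglements.

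When $\rho$ and $N$ both grow, in any relation, $D/D_*\to1$ uniformly in $s$. The same holds uniformly in $t$ for the corresponding displacements. Indeed, the partial fractions of $D_*$ show that its displacement is also concave. Rescale both displacements about any sequence of times. Concavity gives convergent subsequences, and their limits coincide because they have the same Laplace transform.

For $\max(1,\eta^2/\rho^2)\ll t\ll N^2$ we may use $\eta_R\simeq\rho/\sqrt{8s}$ and $K\simeq4\sqrt2/(9\pi^{3/2}\sqrt N)$. The limiting curve is then

$$\Delta R^2(t)\simeq\frac{6t}N+\frac{64}{3\pi^2\rho}\sqrt{\frac tN}.\tag{25}$$

Subdiffusion survives when the potential is restored. The first step of the construction uses a single color. It needs only homogeneity and the Poisson bound on the variance of a sum over chains. Equation (9) supplies that bound for the centers, and the internal coordinates remain independent. The tagged ensemble costs a factor $z/c<4$.

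For $s\le2$ this gives $D(s)\lesssim1/N+\int_{k\le2}S_k/(k^2\sqrt{m_k})$. Therefore, for every potential in Eq. (1),

$$\Delta R^2(t)\lesssim t^{3/4}N^{-1/2}+tN^{-5/6},\qquad t\ge1 .\tag{26}$$

The monomers show no comparable anomaly. Let $\epsilon=0$ and $s\le2$, and define $D_b(s)$ for bead $b$ as $D(s)$ was defined for the center. Dropping $\mathcal E_{\rm hyd}$ shows that $D_b$ is at least its Rouse value $D_b^R$. The Rouse minimizer in Eq. (7) is $\sum_a\omega_a\mathbf e\cdot\mathbf r_{0a}$, with $\omega_a=[s(s+A)^{-1}]_{ab}$. These weights sum to 1 and extend over $\lesssim g$ beads, so $D_b^R\ge|\omega|^2\gtrsim1/g$.

Replace each $\mathbf r_{0a}$ by $\mathbf r_{0a}-\mathbf W(\mathbf r_{0a})$, using the three-step frame with seven equal colors and $\beta_k=1$. Then $\langle|\nabla\mathbf W|^2\rangle\lesssim1/\rho$ and $\hat v+s\hat W\lesssim1/(\rho k^2m_k)$. The weighted form factor is $\lesssim\min(1,|\omega|^2/k^2)$. The added cost is therefore $\lesssim(|\omega|^2+|\omega|/g)/\rho\lesssim|\omega|^2/\rho$, and for every $N$

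$$D_b^R(s)\le D_b(s)\le(1+C/\rho)\,D_b^R(s).\tag{27}$$

To conclude, the many-chain Langevin equation separates the two explanations of c.o.m. subdiffusion (Table I). A center-of-mass potential of correlation-hole strength gives a correction that vanishes for long chains. Cooperative motion carried by momentum gives the exponent $1/2$, followed by Rouse diffusion, and its amplitude is determined exactly in the dense limit.

These results concern flexible, crossable chains without inertia or monomer-level excluded volume. The matching upper bound is proved only for $\epsilon=0$; with the potential, Eqs. (5) and (26) leave a gap. We have not evaluated the constants $C$, so we claim no numerical accuracy for short alkanes.

---

[1] M. Doi and S. F. Edwards, *The Theory of Polymer Dynamics* (Clarendon, Oxford, 1986).

[2] W. Paul *et al.*, Phys. Rev. Lett. **80**, 2346 (1998); M. Zamponi *et al.*, J. Phys. Chem. B **112**, 16220 (2008).

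[3] M. Guenza, Phys. Rev. Lett. **88**, 025901 (2002), arXiv:cond-mat/0110423; see also arXiv:1509.08532.

[4] J. P. Wittmer *et al.*, arXiv:1102.4962; J. Farago *et al.*, Phys. Rev. E **85**, 051806 (2012).

[5] J. Farago, H. Meyer, and A. N. Semenov, Phys. Rev. Lett. **107**, 178301 (2011); J. Farago, H. Meyer, J. Baschnagel, and A. N. Semenov, Phys. Rev. E **85**, 051807 (2012).

[6] N. Jiang, Macromolecules, doi:10.1021/acs.macromol.5c02590.

[7] K. F. Freed and S. F. Edwards, J. Chem. Phys. **61**, 3626 (1974); P.-G. de Gennes, Macromolecules **9**, 594 (1976).

[8] P. Ahlrichs, R. Everaers, and B. Dünweg, arXiv:cond-mat/0009196, discussing K. F. Freed and A. Perico, Macromolecules **14** (1981).

[9] J. Rotne and S. Prager, J. Chem. Phys. **50**, 4831 (1969); M. Fixman, *ibid.* **78**, 1588 (1983).

[10] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986); H. Spohn, *Large Scale Dynamics of Interacting Particles* (Springer, Berlin, 1991). Bounds of successively higher degree were used for lattice gases by C. Landim, J. Quastel, M. Salmhofer, and H.-T. Yau, Commun. Math. Phys. **244**, 455 (2004).

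[11] Yu. Kondratiev, T. Kuna, and N. Ohlerich, arXiv:1103.5079, Secs. 3 and 4; A.-S. Boudou, P. Caputo, P. Dai Pra, and G. Posta, J. Funct. Anal. **232**, 222 (2006).

[12] A. N. Semenov, J. Farago, and H. Meyer, J. Chem. Phys. **136**, 244905 (2012).

| $\eta$ | Potential | Lower bound | Upper bound |
|---|---|---|---|
| $\infty$ | Eq. (1) | $(1-2\epsilon)\,6t/N$ | $6t/N$ |
| finite | none | $(t/N)^{1/2}+t/N$ | $(t/N)^{1/2}+t/N$ |
| finite | Eq. (1) | $(t/N)^{1/2}+t/N$ | $t^{3/4}N^{-1/2}+tN^{-5/6}$ |

**TABLE CAPTION**

Table I: Proved bounds on $\Delta R^2(t)$. The last two rows hold for $t\ge1$, up to factors that depend on $\rho$ and $\eta$ but not on $t$ or $N$.
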